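\documentclass[reqno,12pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\newcommand\Cpx{{\mathbb C}}
\newcommand\Nats{{\mathbb N}}
\newcommand\Reals{{\mathbb R}}
\newcommand\Dcal{{\mathcal D}}
\newcommand\Lcal{{\mathcal L}}
\newcommand\Mcal{{\mathcal M}}
\newcommand\Ncal{{\mathcal N}}
\newcommand\Scal{{\mathcal S}}
\newcommand\Tcal{{\mathcal T}}
\newcommand\Mt{{\widetilde M}}
\newcommand\Ib{{\mathbf I}}
\newcommand\fb{{\mathbf f}}
\newcommand\eps{\varepsilon}
\newcommand\HS{{\mathrm{HS}}}
\newcommand\vnt{\mathbin{\overline\otimes}}
\DeclareMathOperator\Tr{Tr}
\DeclareMathOperator\rank{rank}
\DeclareMathOperator\rk{rk}

\begin{document}

\title[Singular numbers of products in factors of type II]
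{Singular numbers of products of measurable operators in an arbitrary factor of type II}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We solve the multiplicative Horn problem in every factor of type II, for any number of
$\tau$-measurable operators. The possible generalized singular numbers of a product are described by
Horn inequalities, and each solution of the inequalities is attained exactly in the given factor.
No boundedness, invertibility or integrability is assumed.
\end{abstract}

\maketitle

\section{Introduction and summary of results}

Which eigenvalues can a sum of Hermitian matrices have, once those of the summands are fixed?
A.~Horn~\cite{H62} proposed a system of linear inequalities, and the work of Klyachko~\cite{Kl98}
and of Knutson and Tao~\cite{KT99} confirmed his answer.
Klyachko~\cite{Kl00} then proved that the same inequalities govern the logarithms of the singular values of
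a product of invertible matrices. See~\cite{Fu00} for a survey, which also discusses compact operators.

In a finite von Neumann algebra the inequalities become integral inequalities.
For sums, they are necessary in all finite factors~\cite{BCDLT10}, and they are sufficient in an
ultrapower $R^\omega$ of the hyperfinite II$_1$-factor $R$~\cite{BL06}.
Their solutions with finite first moment are studied in~\cite{JM24}.
For products, Bercovici, Collins, Dykema and Li~\cite[Theorem~7.1]{BCDL15} characterized the triples
$(s_A,s_B,s_{AB})$ of singular number functions that occur for bounded $A$ and $B$
in \emph{some} finite von Neumann algebra. They construct $A$ and $B$ in an ultraproduct of matrix algebras.
In a factor given in advance, such as $R$, that construction yields only approximate solutions.
Exact solutions in $R$ were found by Ozawa~\cite[Appendix]{MR20} for a special additive problem,
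that of writing a scalar as a sum of projections.

Here we determine the possible functions $s_{A_1\cdots A_m}$, given $s_{A_1},\dots,s_{A_m}$,
in \emph{each} factor of type II and for \emph{all} $\tau$-measurable operators.
In a II$_1$-factor this means all affiliated operators. The functions $\log s_{A_j}$ may then fail to be integrable at both
ends of $(0,1)$, so that some Horn inequalities have no meaning.
We show that it is necessary and sufficient to impose those whose domains of integration are bounded away from $0$.
In a II$_\infty$-factor the answer is similar, but only the inequalities bounding the product from above remain.
In neither case does the answer depend on the factor. In particular, every triple described in~\cite{BCDL15} occurs in $R$.

The main point is that the matrices entering the ultraproduct can be chosen so that the limit operators generate an injective algebra.
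Among all matrix solutions with given singular values, we maximize a function depending on one auxiliary vector.
The Lagrange multipliers are matrices that differ from one another by rank one perturbations.
This forces the solution to be close to a direct sum of blocks of bounded size, with an estimate in which
the singular values do not appear. That is why no integrability is needed.
The necessity of the inequalities is deduced from~\cite{BCDL15}, and so rests on the intersection theorem of~\cite{BCDLT10}.

Our main results are Theorems~\ref{thm:II1} and~\ref{thm:IIinf}.
Section~\ref{sec:prelimMat} recalls the Horn inequalities for matrices.
Section~\ref{sec:linked} constructs the special matrix solutions, and Section~\ref{sec:block} proves the block diagonal approximation.
Section~\ref{sec:prelimvN} collects facts on semifinite von Neumann algebras.
The inequalities for measurable operators are proved in Section~\ref{sec:ineq}, and limits of matrix solutions are realized in
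Section~\ref{sec:limits}. These are combined in Section~\ref{sec:main}.

\section{Preliminaries on Horn tuples and matrix algebras}
\label{sec:prelimMat}

An integer $m\ge2$ is fixed throughout, and $[n]=\{1,\dots,n\}$.

\subsection{Horn tuples and Horn inequalities}

Consider a tuple $\Ib=(I_0,\dots,I_m)$ of subsets $I_j=\{i_j(1)<\dots<i_j(r)\}$ of $\Nats=\{1,2,\dots\}$, all of the same cardinality $r$.
It is a \emph{Horn tuple} if there are Hermitian $r\times r$ matrices with
\begin{equation}\label{eq:H}
H_0=H_1+\dots+H_m
\end{equation}
such that $H_j$ has the eigenvalues $i_j(\ell)-\ell$, $1\le\ell\le r$. The tuple of empty sets is included.
Let $\Tcal$ be the set of Horn tuples, and let $\Tcal(n)$ consist of those made of subsets of $[n]$.
This is the convention of~\cite[Corollary~2.2]{BLT09}. Since $0\le H_j\le H_0$, for $r\ge1$ we have
\begin{equation}\label{eq:minmax}
\min I_j\le\min I_0,\qquad\max I_j\le\max I_0\qquad(1\le j\le m).
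\end{equation}
For nonincreasing sequences $\alpha^0,\dots,\alpha^m$ of length $n$ and for $\Ib\in\Tcal(n)$, the Horn inequalities are
\begin{align}
\sum_{i\in I_0}\alpha^0_i&\le\sum_{j=1}^m\sum_{i\in I_j}\alpha^j_i,\label{eq:U}\\
\sum_{j=1}^m\sum_{i\in I_j^c}\alpha^j_i&\le\sum_{i\in I_0^c}\alpha^0_i,\label{eq:L}
\end{align}
with complements taken in $[n]$.

A tuple $(\lambda^0,\dots,\lambda^m)$ of nonincreasing sequences of $n$ strictly positive numbers will be called \emph{attainable} if there
are $A_1,\dots,A_m\in M_n(\Cpx)$ with singular values $\lambda^1,\dots,\lambda^m$ such that $A_1\cdots A_m$ has singular values $\lambda^0$.
We use the following two known results. The first is due to Klyachko and to Knutson and Tao \cite{Kl98,Kl00,KT99};
see also~\cite[\S2]{BLT09}.

\begin{thm}\label{thm:KKT}
For nonincreasing $\alpha^0,\dots,\alpha^m\in\Reals^n$, the following are equivalent:
\begin{enumerate}
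\item[(i)] \eqref{eq:U} and~\eqref{eq:L} hold for all $\Ib\in\Tcal(n)$;
\item[(ii)] there are Hermitian matrices with eigenvalues $\alpha^1,\dots,\alpha^m$ whose sum has eigenvalues $\alpha^0$;
\item[(iii)] $(\exp\alpha^0,\dots,\exp\alpha^m)$ is attainable.
\end{enumerate}
\end{thm}

\begin{prop}[{\cite[Proposition~3.2]{BLT09}}]\label{prop:BLT}
Take two $(m+1)$-tuples of nonincreasing sequences in $\Reals^n$. Suppose that the first satisfies~\eqref{eq:U} and the second
satisfies~\eqref{eq:L}, for all $\Ib\in\Tcal(n)$.
Then some tuple satisfying the conditions of Theorem~\ref{thm:KKT} has each of its entries between the corresponding entries of the two given tuples.
\end{prop}

With $\rho=(-1,\dots,-n)$, the tuple $(m\rho,\rho,\dots,\rho)$ satisfies (ii), hence (i), and (i) is preserved by addition.
Therefore \emph{every attainable tuple is a limit of attainable tuples of strictly decreasing sequences.}

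\subsection{Partially specified singular values}

In the next lemma the largest singular values are left free and the others may vanish.
Proposition~\ref{prop:BLT} is used in a similar way in~\cite{BLT09} and~\cite{BCDL15}.

\begin{lemma}\label{lem:complete}
Let $n\ge2$, and let $(\alpha^j_i)_{i=2}^n$, $0\le j\le m$, be nonincreasing sequences in $[-\infty,\infty)$.
Suppose they satisfy all those inequalities~\eqref{eq:U} and~\eqref{eq:L} in which the index $i=1$ does not occur.
Then for every $\eps>0$ there is an attainable tuple with
\[
|\lambda^j_i-\exp\alpha^j_i|<\eps\qquad(0\le j\le m,\ 2\le i\le n).
\]
\end{lemma}
\begin{proof}
Choose $L>0$ so that $e^{-L}<\eps$ and all finite $\alpha^j_i$ lie in $[-L,L]$. Put $L'=(m+1)nL$ and define
\begin{align*}
\beta^j_i&=\max(\alpha^j_i,-L)\quad(i\ge2),&\beta^j_1&=L',\\
\gamma^j_i&=\max(\alpha^j_i,-L')\quad(i\ge2),&\gamma^j_1&=\gamma^j_2.
\end{align*}
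We claim that $(\gamma^0,\beta^1,\dots,\beta^m)$ satisfies every inequality~\eqref{eq:U}, and that
$(\beta^0,\gamma^1,\dots,\gamma^m)$ satisfies every inequality~\eqref{eq:L}.
Each of these has at most $(m+1)n$ terms. Those on the left are entries of the $\gamma^j$, so are at most $L$.
Those on the right are entries of the $\beta^j$, so are at least $-L$.
The inequality therefore holds if $L'$ occurs on the right or $-L'$ occurs on the left.
Otherwise the index $1$ is absent from the right, and by~\eqref{eq:minmax} it is absent from the left too.
Then the left side is the same as for the $\alpha^j$, the right side is at least as large, and the hypothesis applies.

Proposition~\ref{prop:BLT} now gives an attainable tuple such that, for $i\ge2$, we have $\log\lambda^j_i=\alpha^j_i$ if $\alpha^j_i$ is finite and
$\log\lambda^j_i\le-L$ if it is not.
\end{proof}

\section{Solutions built from rank one perturbations in matrix algebras}
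\label{sec:linked}

In this section we show that the multiplicative Horn problem for matrices, when solvable, has a solution of a special form.
We regard solutions as polygons in the space of inner products, as in~\cite{KLM09}.
The idea of choosing an extremal solution is suggested by the largest lifts of Knutson and Tao~\cite{KT99}.

\begin{defi}
A tuple $(B_0,\dots,B_m)$ of positive definite $n\times n$ matrices is \emph{linked} if there are Hermitian
matrices $Z_0,\dots,Z_m$, each with $n$ distinct eigenvalues, such that
\[
Z_jB_j=B_jZ_j\quad(0\le j\le m),\qquad\rank(Z_j-Z_{j-1})\le1\quad(1\le j\le m).
\]
\end{defi}

\begin{prop}\label{prop:linked}
Let $(\lambda^0,\dots,\lambda^m)$ be an attainable tuple of strictly decreasing sequences of length $n$.
Then there is an orthogonal direct sum $(B_0,\dots,B_m)$ of linked tuples such that $B_j$ has eigenvalues $\lambda^j$ and
\begin{equation}\label{eq:rel}
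B_0^2=B_1\cdots B_mB_m\cdots B_1.
\end{equation}
\end{prop}
\begin{proof}
By a \emph{polygon} we mean a tuple $q=(q_0,\dots,q_m)$ of positive definite $n\times n$ matrices, indexed modulo $m+1$.
Each $q_j$ defines the inner product $y^*q_jx$ on $\Cpx^n$.
The \emph{sides} of the polygon are the matrices $X_j=q_{j+1}^{-1}q_j$. Note that $X_j$ is self-adjoint for both $q_j$ and $q_{j+1}$.
A change of basis $q_j\mapsto g^*q_jg$ does not change the spectra of the sides.

If $A_1,\dots,A_m$ attain the given tuple, put $q_0=1$ and $q_j=(A_j\cdots A_m)^*(A_j\cdots A_m)$ for $1\le j\le m$.
Then $X_0$ has eigenvalues $(\lambda^0_i)^{-2}$, and $X_j$ has eigenvalues $(\lambda^j_i)^2$ for $j\ge1$.
So it suffices to prove the following claim and to set $B_0=C_0^{-1}$ and $B_j=C_j$ for $j\ge1$.

\smallskip
\emph{Claim. If the sides of some polygon have simple spectra $\sigma_0,\dots,\sigma_m$, then there is a direct sum $(C_0,\dots,C_m)$ of linked tuples such that
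$C_j^2$ has spectrum $\sigma_j$ and $C_0\cdots C_m$ is unitary.}
\smallskip

We use induction on $n$. Let $\mathcal P$ be the set of all polygons whose sides have these spectra.
Say that a polygon \emph{splits} if $\Cpx^n$ is a direct sum of two nonzero subspaces that are orthogonal for every $q_j$.
Such a polygon is block diagonal after a change of basis. Thus, if some member of $\mathcal P$ splits, we apply the induction hypothesis to its two blocks
and take the direct sum of the results.
From now on we assume that no member of $\mathcal P$ splits, which is automatic for $n=1$.

\smallskip
\emph{Step 1: an extremal polygon.}
Let $c_0=-m$ and $c_1=\dots=c_m=1$, and set
\[
\varphi(q,v)=\sum_{j=0}^mc_j\log(v^*q_jv)\qquad(0\ne v\in\Cpx^n).
\]
This is invariant under $(q_j,v)\mapsto(g^*q_jg,\,tg^{-1}v)$ for invertible $g$ and $t>0$.
The pairs with $q\in\mathcal P$, $q_0=1$ and $\|v\|=1$ form a compact set, since
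$(\min\sigma_j)q_{j+1}\le q_j\le(\max\sigma_j)q_{j+1}$.
Hence $\varphi$ attains its maximum over $\mathcal P\times(\Cpx^n\setminus\{0\})$ at a pair $(q,v)$ with $q_0=1$. Fix this pair.

Near $q$, the set $\mathcal P$ is a level set of the smooth functions $\psi_{j,i}$, where $\psi_{j,i}$ is the logarithm of the $i$th eigenvalue of $X_j$.
If $P_{j,i}$ is the corresponding spectral idempotent of $X_j$, then
\[
d\psi_{j,i}=\Tr(P_{j,i}X_j^{-1}dX_j)=\Tr\big(P_{j,i}(q_j^{-1}dq_j-q_{j+1}^{-1}dq_{j+1})\big).
\]
For real numbers $t_{j,i}$, the matrix $S_j=\sum_it_{j,i}P_{j,i}$ is self-adjoint for $q_j$ and for $q_{j+1}$, and
\begin{equation}\label{eq:dpsi}
\sum_{j,i}t_{j,i}\,d\psi_{j,i}=\sum_{j=0}^m\Tr\big((S_j-S_{j-1})q_j^{-1}dq_j\big).
\end{equation}
If~\eqref{eq:dpsi} vanishes for all Hermitian increments $dq_j$, then the $S_j$ are all equal.
Their common value is self-adjoint for every $q_j$, so it is a scalar, because $q$ does not split. Then all the $t_{j,i}$ are equal.
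On the other hand, $\sum_{j,i}\psi_{j,i}=\sum_j\log\det X_j$ is identically zero.
Deleting one of the $\psi_{j,i}$ therefore leaves an equivalent system of constraints whose differentials are independent.

With $v$ held fixed, $d\varphi=\sum_jc_j\Tr(\Pi_jq_j^{-1}dq_j)$, where $\Pi_j=vv^*q_j/(v^*q_jv)$ is the $q_j$-orthogonal projection onto $\Cpx v$.
By the Lagrange multiplier rule, the $t_{j,i}$ can be chosen so that $S_j-S_{j-1}=c_j\Pi_j$ for all $j$. That is,
\begin{equation}\label{eq:Lagrange}
S_j=S_{j-1}+\Pi_j\quad(1\le j\le m),\qquad S_m=S_0+m\Pi_0.
\end{equation}

\smallskip
\emph{Step 2: the $S_j$ have simple spectra.}
By~\eqref{eq:Lagrange}, each $S_j-S_0$ has range in $\Cpx v$. So the smallest $S_j$-invariant subspace containing $v$ does not depend on $j$. Call it $V$.
As $v$ is cyclic for $S_j|_V$, this operator has simple eigenvalues $z^j_1<\dots<z^j_k$, where $k=\dim V$.
If a positive multiple of the orthogonal projection onto a cyclic vector is added to a self-adjoint operator,
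then each eigenvalue increases strictly and stays strictly below the next old eigenvalue.
We apply this to each equation in~\eqref{eq:Lagrange}, using the inner product $q_j$ for the equation containing $\Pi_j$. The result is
\[
z^0_1<z^1_1<\dots<z^m_1<z^0_2<z^1_2<\dots<z^m_2<\dots<z^0_k<\dots<z^m_k.
\]
In particular, the operators $S_0|_V,\dots,S_m|_V$ have pairwise disjoint spectra.

Let $Q_j$ be the $q_j$-orthogonal projection onto $V$. It commutes with $S_{j-1}$ and $S_j$.
Hence $\Delta_j=Q_{j+1}-Q_j$ commutes with $S_j$. Also $\Delta_j$ has range in $V$ and vanishes on $V$, and $\sum_{j=0}^m\Delta_j=0$.
Suppose $S_0x=zx$. Then $S_jx-zx\in\Cpx v$, so
\[
S_j\Delta_jx=\Delta_jS_jx=z\Delta_jx.
\]
By the disjointness of the spectra, $\Delta_jx\ne0$ for at most one $j$. These vectors add up to zero, so all of them vanish.
Since $S_0$ is diagonalizable, we get $Q_0=\dots=Q_m$.
Thus $V$ has the same orthogonal complement for every $q_j$. As $q$ does not split, $V=\Cpx^n$.

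\smallskip
\emph{Step 3: the linked tuple.}
Put $Y_{m+1}=1$ and define successively, for $j=m,m-1,\dots,0$,
\[
C_j=\big((Y_{j+1}^*)^{-1}q_jY_{j+1}^{-1}\big)^{1/2},\qquad Y_j=C_jY_{j+1}.
\]
Then $Y_j^*Y_j=q_j$ for $0\le j\le m+1$. Consequently $Y_0=C_0\cdots C_m$ is unitary, and $C_j^2=Y_{j+1}X_jY_{j+1}^{-1}$ has spectrum $\sigma_j$.
The matrix $Z_j=Y_{j+1}S_jY_{j+1}^{-1}$ is Hermitian because $S_j$ is self-adjoint for $q_{j+1}$, and it has simple spectrum by Step~2.
It commutes with $C_j^2$, hence with $C_j$, and so we also have $Z_j=Y_jS_jY_j^{-1}$.
Therefore $Z_j-Z_{j-1}=Y_j\Pi_jY_j^{-1}$ has rank one for $1\le j\le m$, and $(C_0,\dots,C_m)$ is linked.
\end{proof}

\section{Block diagonal approximation in matrix algebras}
\label{sec:block}

In a linked tuple, any function of $B_i$ has a commutator of rank at most $2m$ with each $Z_j$.
We now show that matrices with this property are nearly block diagonal. Write $\|X\|_\HS^2=\Tr(X^*X)$.
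The proof joins two known ideas. One is the decay of singular values of matrices of low displacement rank; see~\cite{BT17}.
The other is recursive cutting along a sparsely occupied annulus, as in the geometric separator theorems of~\cite{MTTV97,HP11}.

\begin{lemma}\label{lem:block}
Let $Z\in M_n(\Cpx)$ be Hermitian with $n$ distinct eigenvalues.
There are unital $*$-subalgebras $\Dcal_4\subseteq\Dcal_5\subseteq\cdots$ of $M_n(\Cpx)$, with $\Dcal_b$ isomorphic to a direct sum of
matrix algebras of sizes at most $b$, that have the following property.
If $X\in M_n(\Cpx)$, $r\in\Nats$ and $\rank(ZX-XZ)\le r$, then for each $b\ge4$ there is $X_b\in\Dcal_b$ with
\[
\|X_b\|\le\|X\|,\qquad\|X-X_b\|_\HS^2\le\frac{75\,rn}{\sqrt b}\,\|X\|^2.
\]
\end{lemma}
\begin{proof}
We may assume that $Z$ is diagonal and $\|X\|\le1$. Index rows and columns by the eigenvalues of $Z$.
We first give a rule, independent of $X$, for cutting a set $\Sigma$ of $N\ge5$ eigenvalues in two.

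Let $[c-\rho,c+\rho]$ be a shortest interval containing $u=\lceil N/4\rceil$ points of $\Sigma$. Since $u\ge2$, we have $\rho>0$.
By minimality, a half-open interval of length $2\rho$ contains at most $u-1<N/4$ points of $\Sigma$.
So at most $N/2$ points of $\Sigma$ satisfy $|z-c|<2\rho$.
Let $k=\lceil\sqrt N\rceil$ and $\rho_l=\rho(1+l/k)$.
Choose $l\in\{0,\dots,k-1\}$ so that at most $\sqrt N$ points of $\Sigma$ satisfy $\rho_l<|z-c|<\rho_{l+1}$, and put
\[
\Sigma'=\{z\in\Sigma:|z-c|\le\rho_l\},\qquad\Sigma''=\{z\in\Sigma:|z-c|\ge\rho_{l+1}\}.
\]
We cut $\Sigma$ into $\Sigma'$ and $\Sigma\setminus\Sigma'$. Since $N/4\le|\Sigma'|\le N/2$, each piece has at most $3N/4$ points.

Let $Y$ be the $\Sigma'\times\Sigma''$ submatrix of $X$, and let $Z'$ and $Z''$ be the diagonal blocks of $Z-c$ indexed by $\Sigma'$ and $\Sigma''$.
Then $Z'Y-YZ''$ is a submatrix of $ZX-XZ$, so $Y-Z'Y(Z'')^{-1}$ has rank at most $r$. Moreover
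\[
\|Z'\|\,\|(Z'')^{-1}\|\le\rho_l/\rho_{l+1}\le\theta:=1-\frac1{2k}.
\]
Hence the singular values of $Y$ satisfy $s_{i+r}(Y)\le\theta s_i(Y)$, which gives
\[
\|Y\|_\HS^2\le\frac r{1-\theta^2}\le2rk\le4r\sqrt N.
\]
There are at most $\sqrt N$ other columns indexed by $\Sigma\setminus\Sigma'$, each of norm at most $1$.
The same estimates apply to $X^*$.
So the entries of $X$ joining the two pieces of $\Sigma$ have squared moduli summing to at most $10r\sqrt N$.

Start from the whole spectrum, and keep cutting by this rule every piece having more than $b$ points.
Let $\Dcal_b$ be the algebra of block diagonal matrices for the final partition, and let $X_b$ be the block diagonal part of $X$.
Then $\Dcal_b\subseteq\Dcal_{b+1}$ and $\|X_b\|\le\|X\|$.
When a piece with $N$ points is cut, charge $10r/\sqrt N$ to each of its points. The total charge is at least $\|X-X_b\|_\HS^2$.
The pieces that contain a given point and are cut have sizes exceeding $b$, and each is at most $3/4$ the size of the preceding one.
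The charge on one point is thus at most
\[
\frac{10r}{\sqrt b}\sum_{i\ge0}\Big(\frac34\Big)^{i/2}<\frac{75r}{\sqrt b}.\qedhere
\]
\end{proof}

\section{Preliminaries in semifinite von Neumann algebras}
\label{sec:prelimvN}

\subsection{Measurable operators and singular numbers}

Let $\Mcal$ be a von Neumann algebra with a normal, faithful, semifinite trace $\tau$. Our reference for this subsection is~\cite{FK86}.
A closed, densely defined operator $A$ affiliated with $\Mcal$ is \emph{$\tau$-measurable} if
\[
s_A(t)=\inf\{x\ge0:\tau(1_{(x,\infty)}(|A|))\le t\}
\]
is finite for all $t>0$. These operators form a $*$-algebra, which contains every affiliated operator when $\tau(1)<\infty$.
Let $\Scal_a$ denote the set of nonincreasing, right-continuous functions from $(0,a)$ to $[0,\infty)$.
If $a=\tau(1)$, then $s_A$ vanishes on $[a,\infty)$ and is regarded as a member of $\Scal_a$.
We have $s_A=s_{A^*}=s_{|A|}$, and $s_{XAY}\le s_A$ for contractions $X$ and $Y$.
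Singular numbers are unchanged by normal trace-preserving embeddings, unital or not.

Let $\rk A$ be the trace of the support projection of $A$. Then $\rk(A+B)\le\rk A+\rk B$ and $\rk(AB)\le\min(\rk A,\rk B)$.
By telescoping,
\begin{equation}\label{eq:tele}
\rk(A_1\cdots A_l-A_1'\cdots A_l')\le\sum_{j=1}^l\rk(A_j-A_j').
\end{equation}
If $\rk(A-B)\le\eps$, then $s_A(t+\eps)\le s_B(t)$ for all $t>0$.

\subsection{Ultraproducts of matrix algebras}
\label{subsec:ultra}

Let $\omega$ be a free ultrafilter on $\Nats$, and let $d_k\in\Nats$ and $w_k>0$.
Let $\mathfrak A$ be the C$^*$-algebra of bounded sequences $x=(x_k)$ with $x_k\in M_{d_k}(\Cpx)$.
The sequences with $\sup_kw_k\rank x_k<\infty$ form a $*$-ideal $\mathfrak F$.
Modulo null vectors, $\mathfrak F$ is a Hilbert algebra for the form $\lim_\omega w_k\Tr(y_k^*x_k)$.
Let $\Lcal$ be its left von Neumann algebra, with the natural normal, faithful, semifinite trace $\tau$; see~\cite[Part~I, Chapters~5 and~6]{Di81}.
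Left multiplication gives a unital $*$-homomorphism $\pi:\mathfrak A\to\Lcal$, and
\[
\tau(\pi(x))=\lim_\omega w_k\Tr x_k\qquad(x\in\mathfrak F).
\]
Applying this to support projections, we see that $\rk\pi(x)\le\lim_\omega w_k\rank x_k$ for $x\in\mathfrak F$.
If $w_kd_k\to1$, then $\mathfrak F=\mathfrak A$ and $\Lcal$ is the usual tracial ultraproduct.

\subsection{Injective algebras}

Von Neumann algebras of type I are injective. So are weak closures of increasing unions of injective algebras,
and von Neumann subalgebras of an injective algebra with a normal, faithful, finite trace.
By Connes' theorem~\cite{Co76}, a countably generated injective algebra with a normal, faithful tracial state is hyperfinite.
It therefore embeds in $R$, and hence in every II$_1$-factor, with preservation of the trace.
We need the following semifinite form of this fact.

\begin{lemma}\label{lem:embed}
Let $\Ncal$ be a countably generated von Neumann algebra with a normal, faithful trace $\tau$.
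Suppose $E_1,E_2,\dots\in\Ncal$ are projections of finite trace whose central supports have supremum $1$, and suppose each $E_i\Ncal E_i$ is injective.
Let $\Mcal$ be a factor of type II whose trace satisfies $\tau_\Mcal(1)\ge\tau(1)$.
Then there is a normal, trace-preserving, possibly nonunital embedding of $\Ncal$ in $\Mcal$.
\end{lemma}
\begin{proof}
After cutting the $E_i$ by central projections and discarding zeros, we may assume that their central supports $z_i$ are pairwise orthogonal.
Each $E_i\Ncal E_i$ is generated by the countably many elements $E_ixE_i$, where $x$ is a word in a self-adjoint set of generators of $\Ncal$.
Also, $z_i$ is the supremum of the range projections of the elements $xE_i$, so it is a countable orthogonal sum of projections subequivalent to $E_i$.
Thus $z_i\Ncal$, with its trace, is a corner of $E_i\Ncal E_i\vnt B(\ell^2)$.

In $\Mcal_\infty=\Mcal\vnt B(\ell^2)$ choose pairwise orthogonal projections $e_{i,l}$, $l\in\Nats$, with $e_{i,l}$ of trace $\tau(E_i)$.
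We can embed $E_i\Ncal E_i$ in the II$_1$-factor $e_{i,1}\Mcal_\infty e_{i,1}$, and hence $z_i\Ncal$ in the corner of $\Mcal_\infty$ given by $\sum_le_{i,l}$.
The direct sum of these maps is a trace-preserving embedding of $\Ncal$ in $\Mcal_\infty$.
The image of the identity is a countably decomposable projection of trace at most $\tau_\Mcal(1)$.
It is therefore subequivalent to the projection $1\otimes e$, with $e$ of rank one, whose corner is $\Mcal$.
\end{proof}

\section{Singular numbers of products of measurable operators}
\label{sec:ineq}

In this section $\Mcal$ is any von Neumann algebra with a normal, faithful, semifinite trace $\tau$.
For a finite set $I\subseteq\Nats$ and $\delta>0$, let
\[
F(I,\delta)=\bigcup_{i\in I}\big((i-1)\delta,i\delta\big).
\]
The integral forms of~\eqref{eq:U} and~\eqref{eq:L} are
\begin{align}
\int_{F(I_0,\delta)}\log f_0&\le\sum_{j=1}^m\int_{F(I_j,\delta)}\log f_j,\label{eq:intU}\\
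\sum_{j=1}^m\int_{F(I_j^c,\delta)}\log f_j&\le\int_{F(I_0^c,\delta)}\log f_0.\label{eq:intL}
\end{align}
In~\eqref{eq:intL} it is understood that $\Ib\in\Tcal(n)$ for a specified $n$, and complements are taken in $[n]$.
If $1\notin I$, a singular number function $f$ is bounded on $F(I,\delta)$, so $\int_{F(I,\delta)}\log f$ is defined in $[-\infty,\infty)$.

We begin with bounded operators, where the result is essentially that of~\cite{BCDL15}.

\begin{lemma}\label{lem:bounded}
Suppose $\tau(1)=n\delta$ and $A_1,\dots,A_m\in\Mcal$. Then the functions $f_j=s_{A_j}$ and $f_0=s_{A_1\cdots A_m}$
satisfy~\eqref{eq:intU} and~\eqref{eq:intL} for all $\Ib\in\Tcal(n)$.
\end{lemma}
\begin{proof}
Rescaling $\tau$ and tensoring with $L^\infty[0,1]$, we may assume that $\delta=1/n$ and $\Mcal$ is diffuse.
For $A\in\Mcal$, let $s^{(n)}_A$ be the sequence with entries $\exp\big(n\int_{(i-1)/n}^{i/n}\log s_A\big)$, $i\in[n]$.
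Theorems~6.5 and~4.3 of~\cite{BCDL15} show that for all $A,B\in\Mcal$ there are two $n\times n$ matrices with singular values
$s^{(n)}_A$ and $s^{(n)}_B$ whose product has singular values $s^{(n)}_{AB}$.
Matrices with the same singular values differ by unitary factors on the two sides.
So, by induction on $m$, there are matrices with singular values $s^{(n)}_{A_j}$ whose product has singular values $s^{(n)}_{A_1\cdots A_m}$.
Approximate them by invertible matrices, apply Theorem~\ref{thm:KKT}, and pass to the limit in the exponentiated inequalities.
\end{proof}

\begin{thm}\label{thm:ineq}
Let $A_1,\dots,A_m$ be $\tau$-measurable, and put $f_j=s_{A_j}$ and $f_0=s_{A_1\cdots A_m}$.
\begin{enumerate}
\item[(i)] Inequality~\eqref{eq:intU} holds for every $\delta>0$ and every $\Ib\in\Tcal$ with $1\notin\bigcup_jI_j$.
\item[(ii)] If $\tau(1)=1$, then~\eqref{eq:intL} holds with $\delta=1/n$ for every $\Ib\in\Tcal(n)$ with $1\in\bigcap_jI_j$.
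\end{enumerate}
\end{thm}
\begin{proof}
Let $0<\eps<1$. Using the polar decomposition $A_j=U_j|A_j|$, set
\[
A_j'=U_j\min\big(|A_j|,f_j(\eps/m)\big),\qquad D'=A_1'\cdots A_m'.
\]
These operators are bounded, and $s_{A_j'}\le f_j$ with equality on $[\eps,\infty)$.
Since $\rk(A_j-A_j')\le\eps/m$, it follows from~\eqref{eq:tele} that
\begin{equation}\label{eq:shift}
f_0(t+\eps)\le s_{D'}(t),\qquad s_{D'}(t+\eps)\le f_0(t)\qquad(t>0).
\end{equation}

For (ii), take $\eps<1/n$. Lemma~\ref{lem:bounded} and~\eqref{eq:shift} give
\[
\sum_{j=1}^m\int_{F(I_j^c,1/n)}\log f_j\le\int_{F(I_0^c,1/n)}\log f_0(t-\eps)\,dt.
\]
The last integrand is bounded above, and it decreases almost everywhere to $\log f_0$ as $\eps\downarrow0$. Monotone convergence proves (ii).

For (i), we may assume that $I_0$ is nonempty and the left side of~\eqref{eq:intU} is finite. Then $f_0>0$ on $(0,t_0)$, where $t_0=\delta\max I_0$.
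We choose a projection $Q$ of finite trace such that
\begin{equation}\label{eq:Q}
s_{D'Q}\ge(1-\eps)s_{D'}\quad\text{on }(0,t_0).
\end{equation}
To do so, let $x=s_{D'}(t_0)$ and $E=1_{(x,\infty)}(|D'|)$, so that $\tau(E)\le t_0$. If $x=0$, take $Q=E$.
If $x>0$, then $E'=1_{((1-\eps)x,\infty)}(|D'|)$ has trace greater than $t_0$, and we take $E\le Q\le E'$ with $t_0\le\tau(Q)<\infty$.
In that case $|D'Q|^2\ge|D'|^2E+(1-\eps)^2x^2(Q-E)$, which gives~\eqref{eq:Q}.

Let $P$ be the supremum of $Q$ and the range projections of $A_j'\cdots A_m'Q$, $1\le j\le m$. Then $\tau(P)<\infty$ and
\[
(PA_1'P)\cdots(PA_m'P)Q=D'Q.
\]
Let $0<\eta<\delta$. Add to $P\Mcal P$ an abelian direct summand, on which all our operators are zero, so that the total trace becomes $n\eta$ with $\Ib\in\Tcal(n)$.
Lemma~\ref{lem:bounded} for the operators $PA_j'P$, together with~\eqref{eq:shift} and~\eqref{eq:Q}, gives
\[
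\int_{F(I_0,\eta)}\log\big((1-\eps)f_0(t+\eps)\big)\,dt\le\sum_{j=1}^m\int_{F(I_j,\eta)}\log f_j.
\]
The closure of $F(I_0,\eta)$ is a compact subset of $(0,t_0)$, so we may let $\eps\to0$ by bounded convergence.
After a change of variable, and using $f_0(\delta t)\le f_0(\eta t)$, we obtain
\[
\int_{F(I_0,1)}\log f_0(\delta t)\,dt\le\sum_{j=1}^m\int_{F(I_j,1)}\log f_j(\eta t)\,dt.
\]
The integrands on the right are bounded above, and they decrease almost everywhere to $\log f_j(\delta t)$ as $\eta\uparrow\delta$. This proves (i).
\end{proof}

\section{Limits of matrix solutions in factors of type II}
\label{sec:limits}

We now show that every pointwise limit of attainable tuples is realized exactly in a given factor.

\begin{thm}\label{thm:limit}
Let $\Mcal$ be a factor of type II whose identity has trace $a\in\{1,\infty\}$, and let $f_0,\dots,f_m\in\Scal_a$.
For each $k\in\Nats$ let $(\lambda^{0,k},\dots,\lambda^{m,k})$ be an attainable tuple of sequences of length $d_k$.
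Let $w_k>0$ satisfy $w_k\to0$ and $w_kd_k\to a$, and suppose that
\begin{equation}\label{eq:conv}
\lim_{k\to\infty}\lambda^{j,k}_{\lfloor t/w_k\rfloor+1}=f_j(t)\qquad(0\le j\le m)
\end{equation}
for almost every $t\in(0,a)$.
Then there are positive $\tau$-measurable operators $A_1,\dots,A_m$ affiliated with $\Mcal$ such that $s_{A_j}=f_j$ and $s_{A_1\cdots A_m}=f_0$.
\end{thm}
\begin{proof}
By the remark after Proposition~\ref{prop:BLT}, we may assume that all the sequences $\lambda^{j,k}$ are strictly decreasing.
Let $(B_{0,k},\dots,B_{m,k})$ be the direct sum of linked tuples provided by Proposition~\ref{prop:linked}.
Form $\Lcal$ and $\pi$ as in~\S\ref{subsec:ultra}.

Fix a countable dense set $\Omega\subseteq(0,a)$ on which~\eqref{eq:conv} holds, and let $\chi(x)=x/(1+x)$.
For $t\in\Omega$, let $p_{j,k}(t)$ be the spectral projection of $B_{j,k}$ for its $\min(d_k,\lfloor t/w_k\rfloor)$ largest eigenvalues. Set
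\[
G_j=\pi\big((\chi(B_{j,k}))_k\big),\qquad E_j(t)=\pi\big((p_{j,k}(t))_k\big).
\]
Let $\mathfrak C$ be the unital $*$-subalgebra of $\mathfrak A$ generated algebraically by these countably many sequences, and let $\Ncal=\pi(\mathfrak C)''$.
Let $z$ be the supremum of the central supports in $\Ncal$ of all the $E_j(t)$. Note that $\tau(E_j(t))=t$ and $\tau(z)\le a$.

\smallskip
\emph{Step 1: $z\Ncal$ embeds in $\Mcal$.}
The $k$th term of each generator of $\mathfrak C$ is a function of some $B_{i,k}$.
It therefore respects the decomposition into linked summands.
On each summand it commutes with the matrix $Z_i$ of that summand, so its commutator with each $Z_j$ has rank at most $2m$.
By the Leibniz rule, for each $x=(x_k)\in\mathfrak C$ there is $r\in\Nats$ such that
\begin{equation}\label{eq:displ}
\rank(Z_jx_k-x_kZ_j)\le r
\end{equation}
on every linked summand, for all $j$ and $k$.

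Fix $j$ and $t$, and write $p_k=p_{j,k}(t)$ and $E=E_j(t)$.
On each summand $p_k$ commutes with $Z_j$. So $Z_j$ has simple spectrum on the range of $p_k$ there, and $p_kx_kp_k$ also satisfies~\eqref{eq:displ}.
Apply Lemma~\ref{lem:block} on the range of $p_k$ in each summand, and take direct sums.
We obtain subalgebras $\Dcal_{k,b}$ of $p_kM_{d_k}(\Cpx)p_k$, increasing in $b$ and independent of $x$, which are direct sums of matrix algebras of sizes at most $b$.
We also obtain elements $y_{k,b}\in\Dcal_{k,b}$ with
\begin{equation}\label{eq:approx}
\|y_{k,b}\|\le\|x\|,\qquad w_k\|p_kx_kp_k-y_{k,b}\|_\HS^2\le\frac{75\,rt}{\sqrt b}\,\|x\|^2.
\end{equation}
The C$^*$-algebra $\prod_k\Dcal_{k,b}$ is a finite direct sum of matrix algebras over commutative C$^*$-algebras.
So the weak closure $\Dcal_b$ of its image under $\pi$ is of type I.
The weak closure $\Dcal$ of $\bigcup_b\Dcal_b$ is thus an injective von Neumann subalgebra of $E\Lcal E$.
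By~\eqref{eq:approx}, $E\pi(x)E$ is a limit, in the $2$-norm of the finite trace on $E\Lcal E$, of a bounded sequence in $\Dcal$. Hence it belongs to $\Dcal$.
It follows that $E\Ncal E\subseteq\Dcal$, so $E\Ncal E$ is injective.
Lemma~\ref{lem:embed} now gives a trace-preserving embedding of $z\Ncal$ in $\Mcal$.
It remains to find the required operators affiliated with $z\Ncal$.

\smallskip
\emph{Step 2: the singular numbers.}
For $t\in\Omega$, the projection $E_j(t)$ commutes with $G_j$. By~\eqref{eq:conv},
\[
G_jE_j(t)\ge\chi(f_j(t))E_j(t),\qquad G_j(1-E_j(t))\le\chi(f_j(t))(1-E_j(t)).
\]
Since $E_j(t)\le z$ and $\tau(E_j(t))=t$, we get
\[
s_{zG_j}(t)\le\chi(f_j(t))\le s_{zG_j}(t')\qquad(0<t'<t).
\]
Letting $t\downarrow t'$ in $\Omega$ shows that $s_{zG_j}=\chi\circ f_j$.
This function is less than $1$ at every point. Hence $1$ is not an eigenvalue of $zG_j$, and
$A_j=\chi^{-1}(zG_j)$ is a positive $\tau$-measurable operator affiliated with $z\Ncal$ such that $s_{A_j}=f_j$. This holds for $0\le j\le m$.

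\smallskip
\emph{Step 3: the product.}
Consider the noncommutative polynomial $\Phi=x_0^2-x_1\cdots x_mx_m\cdots x_1$.
By~\eqref{eq:rel}, it vanishes at $(B_{0,k},\dots,B_{m,k})$.
Given $t\in\Omega$, choose $L>\max_jf_j(t)$, and set $B_{j,k}'=\min(B_{j,k},L)$ and $A_j'=\min(A_j,L)$.
The function $\min(\chi^{-1},L)$ extends continuously to $[0,1]$ and vanishes at $0$, so $A_j'=z\pi((B_{j,k}')_k)$.

For large $k$ we have $w_k\rank(B_{j,k}-B_{j,k}')\le t$, by~\eqref{eq:conv}. Then~\eqref{eq:tele} gives
\[
w_k\rank\Phi(B_{0,k}',\dots,B_{m,k}')\le(2m+2)t,
\]
and therefore $\rk\Phi(A_0',\dots,A_m')\le(2m+2)t$.
Also $\rk(A_j-A_j')\le t$, so a second use of~\eqref{eq:tele} gives $\rk\Phi(A_0,\dots,A_m)\le(4m+4)t$.
As $t$ can be arbitrarily small, $\Phi(A_0,\dots,A_m)=0$.
Thus $|(A_1\cdots A_m)^*|=A_0$, and $s_{A_1\cdots A_m}=f_0$.
\end{proof}

\section{The multiplicative Horn problem in factors of type II}
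\label{sec:main}

Let $a=\tau(1)$ and $\fb=(f_1,\dots,f_m)\in\Scal_a^m$. The set we wish to describe is
\[
M_\fb(\Mcal)=\{s_{A_1\cdots A_m}:A_j\text{ is $\tau$-measurable and }s_{A_j}=f_j\text{ for }1\le j\le m\}.
\]

First let $a=1$. Define $\Mt_\fb$ to be the set of all $f_0\in\Scal_1$ such that, for every $n\in\Nats$ and every $\Ib\in\Tcal(n)$,
\begin{align*}
\int_{F(I_0,1/n)}\log f_0&\le\sum_{j=1}^m\int_{F(I_j,1/n)}\log f_j&&\text{if }1\notin\textstyle\bigcup_jI_j,\\
\int_{F(I_0^c,1/n)}\log f_0&\ge\sum_{j=1}^m\int_{F(I_j^c,1/n)}\log f_j&&\text{if }1\in\textstyle\bigcap_jI_j.
\end{align*}
These are exactly the Horn inequalities that do not involve the interval $(0,1/n)$. All the integrals in them lie in $[-\infty,\infty)$.

\begin{thm}\label{thm:II1}
Let $\Mcal$ be any von Neumann algebra of type II$_1$, with a normal, faithful tracial state.
Then $M_\fb(\Mcal)=\Mt_\fb$ for all $\fb\in\Scal_1^m$. Every member of this set is attained by positive operators $A_1,\dots,A_m$.
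\end{thm}
\begin{proof}
Theorem~\ref{thm:ineq} shows that $M_\fb(\Mcal)\subseteq\Mt_\fb$.
For the converse we may assume $\Mcal=R$, since every algebra of type II$_1$ contains a unital copy of $R$.
Let $f_0\in\Mt_\fb$ and $k\ge2$. The numbers
\begin{equation}\label{eq:avg}
\alpha^j_i=k\int_{(i-1)/k}^{i/k}\log f_j,
\end{equation}
for $2\le i\le k$, satisfy the hypothesis of Lemma~\ref{lem:complete} with $n=k$.
So there is an attainable tuple $(\lambda^{j,k})_j$ with $|\lambda^{j,k}_i-\exp\alpha^j_i|<1/k$ for $i\ge2$.
Now $\exp\alpha^j_i$ lies between the infimum and the supremum of $f_j$ on $((i-1)/k,i/k)$.
Hence~\eqref{eq:conv} holds, with $w_k=1/k$ and $d_k=k$, at every common point of continuity of the $f_j$.
Theorem~\ref{thm:limit} completes the proof.
\end{proof}

Now let $a=\infty$. Define $\Mt^\infty_\fb$ to be the set of all $f_0\in\Scal_\infty$ such that
\[
\int_{F(I_0,1/k)}\log f_0\le\sum_{j=1}^m\int_{F(I_j,1/k)}\log f_j
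\]
for every $k\in\Nats$ and every $\Ib\in\Tcal$ with $1\notin\bigcup_jI_j$. The functions $f_j$ need not tend to zero at infinity.

\begin{thm}\label{thm:IIinf}
Let $\Mcal$ be any factor of type II$_\infty$. Then $M_\fb(\Mcal)=\Mt^\infty_\fb$ for all $\fb\in\Scal_\infty^m$.
Every member of this set is attained by positive operators $A_1,\dots,A_m$.
\end{thm}
\begin{proof}
One inclusion is Theorem~\ref{thm:ineq}(i).
For the other, let $f_0\in\Mt^\infty_\fb$, $k\ge2$ and $n=k^2$.
Define $\alpha^j_i$ by~\eqref{eq:avg} for $2\le i\le n$, and put $\alpha^j_i=-\infty$ for $n<i\le2n$.
We check the hypothesis of Lemma~\ref{lem:complete} for the length $2n$.
Let $\Ib\in\Tcal(2n)$ consist of sets of cardinality $r$.

If $I_0\subseteq[n]$, then every $I_j$ lies in $[n]$ by~\eqref{eq:minmax}. So~\eqref{eq:U} holds by assumption whenever the index $1$ does not occur in it.
If $I_0\not\subseteq[n]$, the left side of~\eqref{eq:U} is $-\infty$.

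Inequality~\eqref{eq:L} is trivial for $r=2n$. For $r<2n$, we claim that $I_1^c$ or $I_2^c$ contains an index greater than $n$, so that the left side of~\eqref{eq:L} is $-\infty$.
Suppose not. Then $I_1$ and $I_2$ contain $n+1,\dots,2n$.
The matrices $H_1$ and $H_2$ in~\eqref{eq:H} thus have the eigenvalue $2n-r$ with multiplicity at least $n$.
Since $r<2n$, the two eigenspaces meet nontrivially. As all $H_j$ are positive, $\|H_0\|\ge2(2n-r)$.
This contradicts $\|H_0\|=\max I_0-r\le2n-r$.

Lemma~\ref{lem:complete}, with $\eps=1/k$, now provides attainable tuples of length $d_k=2k^2$.
They satisfy~\eqref{eq:conv} with $w_k=1/k$ at every common point of continuity of the $f_j$, and Theorem~\ref{thm:limit} applies.
\end{proof}

Theorems~\ref{thm:ineq} and~\ref{thm:II1} allow us to replace the ultrapower $R^\omega$ in~\cite[Corollary~7.2]{BCDL15} by $R$.

\begin{cor}
Let $A_1,\dots,A_m$ be affiliated with a von Neumann algebra having a normal, faithful tracial state.
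Then there are $A_1',\dots,A_m'$ affiliated with $R$ such that $s_{A_j'}=s_{A_j}$ for all $j$ and $s_{A_1'\cdots A_m'}=s_{A_1\cdots A_m}$.
In particular, for bounded $f$ and $g$, the set $M_{f,g}$ of~\cite[Theorem~7.1]{BCDL15} equals $M_{(f,g)}(\Mcal)$ for every II$_1$-factor $\Mcal$.
\end{cor}

We close by noting two respects in which Theorem~\ref{thm:II1} is sharp.
First, one cannot fix the operators beforehand and merely insert unitaries between them.
Take positive invertible $A,B\in R$ such that $A$ and $B^{-1}$ have the same distribution, where $A$ generates a maximal abelian subalgebra and $B$ does not.
The constant function $1$ belongs to $\Mt_{(s_A,s_B)}$.
But if $AUB$ were unitary for some unitary $U$, we would have $U^*AU=B^{-1}$, which is impossible.

Second, the hypothesis on the type of $\Mcal$ is necessary.
To see this we use sums of five projections, in the manner of~\cite{MR20}.

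\begin{cor}
Let $\Mcal$ be a von Neumann algebra with a normal, faithful tracial state.
Then $M_\fb(\Mcal)=\Mt_\fb$ for all $m\ge2$ and all $\fb\in\Scal_1^m$ if and only if $\Mcal$ is of type II$_1$.
\end{cor}
\begin{proof}
By~\cite[Theorem~6]{KRS02}, for each rational $x\in[2,3]$ there are five projection matrices whose sum is $x1$.
Taking the direct sum over cyclic permutations, we may give each of them normalized trace $x/5$. By repeating blocks we may make their size as large as we like.
By Theorem~\ref{thm:KKT}, the exponentials of their eigenvalue sequences form an attainable tuple.
Now fix an irrational $x\in[2,3]$ and approximate it by rationals.
Theorems~\ref{thm:limit} and~\ref{thm:ineq} show that the constant function $e^x$ belongs to $\Mt_\fb$, where $f_1=\dots=f_5=\exp1_{(0,x/5)}$.

Suppose $A_1,\dots,A_5\in\Mcal$ realize these functions. Then $|A_j|$ has spectrum $\{1,e\}$ and $|A_1\cdots A_5|=e^x1$.
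If $\Mcal$ were not of type II$_1$, it would admit a unital $*$-homomorphism into some $M_n(\Cpx)$.
Taking determinants there would show that $nx$ is an integer, a contradiction.
The converse is Theorem~\ref{thm:II1}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BT17}
B.~Beckermann and A.~Townsend,
\emph{On the singular values of matrices with displacement structure},
SIAM J. Matrix Anal. Appl. \textbf{38} (2017), 1227--1248.

\bibitem{BCDL15}
H.~Bercovici, B.~Collins, K.~Dykema, and W.~S.~Li,
\emph{Characterization of singular numbers of products of operators in matrix algebras and finite von Neumann algebras},
Bull. Sci. Math. \textbf{139} (2015), 400--419. Results are numbered as in arXiv:1306.6434, June 2013.

\bibitem{BCDLT10}
H.~Bercovici, B.~Collins, K.~Dykema, W.~S.~Li, and D.~Timotin,
\emph{Intersections of Schubert varieties and eigenvalue inequalities in an arbitrary finite factor},
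J. Funct. Anal. \textbf{258} (2010), 1579--1627.

\bibitem{BL06}
H.~Bercovici and W.~S.~Li,
\emph{Eigenvalue inequalities in an embeddable factor},
Proc. Amer. Math. Soc. \textbf{134} (2006), 75--80.

\bibitem{BLT09}
H.~Bercovici, W.~S.~Li, and D.~Timotin,
\emph{The Horn conjecture for sums of compact selfadjoint operators},
Amer. J. Math. \textbf{131} (2009), 1543--1567.

\bibitem{Co76}
A.~Connes,
\emph{Classification of injective factors},
Ann. of Math. (2) \textbf{104} (1976), 73--115.

\bibitem{Di81}
J.~Dixmier,
\emph{Von Neumann algebras},
North-Holland, Amsterdam, 1981.

\bibitem{FK86}
T.~Fack and H.~Kosaki,
\emph{Generalized $s$-numbers of $\tau$-measurable operators},
Pacific J. Math. \textbf{123} (1986), 269--300.

\bibitem{Fu00}
W.~Fulton,
\emph{Eigenvalues, invariant factors, highest weights, and Schubert calculus},
Bull. Amer. Math. Soc. (N.S.) \textbf{37} (2000), 209--249.

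\bibitem{HP11}
S.~Har-Peled,
\emph{A simple proof of the existence of a planar separator},
arXiv:1105.0103.

\bibitem{H62}
A.~Horn,
\emph{Eigenvalues of sums of Hermitian matrices},
Pacific J. Math. \textbf{12} (1962), 225--241.

\bibitem{JM24}
S.~G.~G.~Johnston and C.~McSwiggen,
\emph{On the limiting Horn inequalities},
arXiv:2410.08907.

\bibitem{KLM09}
M.~Kapovich, B.~Leeb, and J.~Millson,
\emph{Convex functions on symmetric spaces, side lengths of polygons and the stability inequalities for weighted configurations at infinity},
J. Differential Geom. \textbf{81} (2009), 297--354.

\bibitem{Kl98}
A.~A.~Klyachko,
\emph{Stable bundles, representation theory and Hermitian operators},
Selecta Math. (N.S.) \textbf{4} (1998), 419--445.

\bibitem{Kl00}
A.~A.~Klyachko,
\emph{Random walks on symmetric spaces and inequalities for matrix spectra},
Linear Algebra Appl. \textbf{319} (2000), 37--59.

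\bibitem{KT99}
A.~Knutson and T.~Tao,
\emph{The honeycomb model of $GL_n(\Cpx)$ tensor products I: Proof of the saturation conjecture},
J. Amer. Math. Soc. \textbf{12} (1999), 1055--1090.

\bibitem{KRS02}
S.~A.~Kruglyak, V.~I.~Rabanovich, and Yu.~S.~Samoilenko,
\emph{On sums of projections},
Funct. Anal. Appl. \textbf{36} (2002), 182--195.

\bibitem{MTTV97}
G.~L.~Miller, S.-H.~Teng, W.~Thurston, and S.~A.~Vavasis,
\emph{Separators for sphere-packings and nearest neighbor graphs},
J. ACM \textbf{44} (1997), 1--29.

\bibitem{MR20}
M.~Musat and M.~R{\o}rdam,
\emph{Non-closure of quantum correlation matrices and factorizable channels that require infinite dimensional ancilla},
with an appendix by N.~Ozawa,
Comm. Math. Phys. \textbf{375} (2020), 1761--1776.

\end{thebibliography}
\end{document}
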